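# On the sign and size of dynamical mutual information

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this work, we determine when the entropy of a quantum state over time is subadditive, and by how much subadditivity can fail. Fullwood and Parzygnat conjectured that the dynamical mutual information $I(\rho,\mathcal E)$ of a quantum process is non-negative, and suggested that it is at most $2\log d$, where $d$ is the smaller of the input and output dimensions. Fullwood and Yang recently proved non-negativity for a qubit input. We show that their theorem extends to no larger input, since non-negativity fails for a two-outcome measurement on a qutrit. We then show that $I$ reaches the size $d$, up to a logarithmic factor, with either sign, and never exceeds order $d$. The order $d$ itself is attained precisely when the larger dimension is at least $d^{1+\varepsilon}$ for some fixed $\varepsilon>0$. For an unrestricted output dimension, we locate the leading constant between $0.2772$ and $0.2785$.

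## 1 Introduction

The mutual information of two classical random variables is non-negative and at most logarithmic in the size of the smaller alphabet. This is so whether the variables describe two places or two times. For spacelike separated quantum systems, both statements follow from the subadditivity of von Neumann entropy and the Araki–Lieb inequality. For timelike separated quantum systems, one must first decide what the joint state and its entropy are.

A state $\rho$ evolving through a channel $\mathcal E$ has an associated *state over time* $\psi(\rho,\mathcal E)$ [2], also called a two-time pseudo-density matrix [3]. This operator is self-adjoint with marginals $\rho$ and $\mathcal E(\rho)$, but it may have negative eigenvalues. In Ref. [1], Fullwood and Parzygnat equipped such operators with the entropy $S(X)=-\mathrm{tr}(X\log|X|)$ and introduced the *dynamical mutual information*
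$$I(\rho,\mathcal E)=S(\rho)+S(\mathcal E(\rho))-S\big(\psi(\rho,\mathcal E)\big).$$
Guided by numerical evidence, they conjectured that $I\ge0$. They also proposed the bound $I\le 2\log\min(m,n)$ for channels from $m\times m$ to $n\times n$ matrices.

Non-negativity was proved in Ref. [1] for several classes of processes, including measurements of pure states. Wu, Parzygnat, Vedral, and Fullwood [4] proved $0\le I\le\log2$ for a maximally mixed qubit and a qubit channel that is unital or of Choi rank at most two. The strongest result known to us is that of Fullwood and Yang [5, Theorem 4.1], who proved $I\ge0$ whenever the input is a qubit. They also characterized $S$ axiomatically, and $S$ has since been used for inference across time [6].

Here we settle both questions. Our results are the following.

- The inequality $I\ge0$ holds for all processes with input dimension $m$ and output dimension $n$ *if and only if* $m\le2$ or $n=1$ (Theorem 4.1).
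- Let $d=\min(m,n)$ and $N=\max(m,n)$. For large $d$, the maxima of $I$ and of $-I$ both lie between $cd/(\log d)^{3/2}$ and $d+\log d$. They are of order $d$ when $N\ge d^{1+\varepsilon}$, and they are $o(d)$ when $N=d^{1+o(1)}$ (Theorem 7.1).
- When $n$ is unrestricted and $m$ is large, both maxima lie between $0.2772\,m$ and $0.2785\,m$ (Theorem 7.1).

Thus the two proposed inequalities fail by amounts that are exponential in the number of qubits. Most of the inequalities that we prove come from a single integral formula. For positive matrices this formula is due to Frenkel [7], and we show that it remains valid when negative eigenvalues are present.

Section 2 fixes notation, and Section 3 contains the integral formula. In Section 4 we classify the systems for which subadditivity holds, and in Section 5 we prove bounds valid for all processes. Section 6 treats cloning and Clifford channels, which show that these bounds are close to optimal. Section 7 combines the results, and Section 8 lists what remains open. Technical estimates are collected in Appendix A.

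## 2 Preliminaries

We follow the terminology of Ref. [1]. Logarithms are natural, and $\mathbb M_m$ is the algebra of $m\times m$ matrices, with matrix units $E_{ij}$. We write $F=\sum_{i,j}E_{ij}\otimes E_{ji}$ for the swap operator. The operator, trace, and Hilbert–Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$, and $\|\cdot\|_2$, and $X_+$ is the positive part of $X$.

**Definition 2.1.** Let $\eta(x)=-x\log|x|$, with $\eta(0)=0$. The ***entropy*** of a self-adjoint matrix $X$ of any trace is $S(X)=\mathrm{tr}\,\eta(X)$.

The function $S$ is continuous, and $S(cX)=cS(X)+\eta(c)\,\mathrm{tr}X$ for real $c$.

**Definition 2.2.** Let $\mathcal A$ and $\mathcal B$ be multi-matrix algebras, i.e., finite direct sums of matrix algebras. A ***process*** $(\rho,\mathcal E)\in\mathscr P(\mathcal A,\mathcal B)$ is a state $\rho\in\mathcal A$ together with a CPTP map $\mathcal E:\mathcal A\to\mathcal B$. Its ***state over time*** (the symmetric bloom) is
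$$\psi(\rho,\mathcal E)=\tfrac12\{\rho\otimes 1,\mathscr J[\mathcal E]\},\qquad \mathscr J[\mathcal E]=\sum_{i,j}E_{ij}\otimes\mathcal E(E_{ji}),$$
where the sum runs over the matrix units of all summands of $\mathcal A$. With $I$ as in the introduction, we set
$$\mu_\pm(m,n)=\max\big\{\pm I(\rho,\mathcal E)\;\big|\;(\rho,\mathcal E)\in\mathscr P(\mathbb M_m,\mathbb M_n)\big\}.$$

**Notation 2.3.** For a given process, we write
$$R=\psi(\rho,\mathcal E),\qquad J=\mathscr J[\mathcal E],\qquad \sigma=\mathcal E(\rho),\qquad \tau=\mathcal E(1).$$
We choose the basis so that $\rho=\sum_i\lambda_iE_{ii}$, and put $\sigma_i=\mathcal E(E_{ii})$. The diagonal blocks of $R$ are then $\lambda_i\sigma_i$. Finally, $w=0.27846\ldots$ denotes the positive solution of $we^{1+w}=1$.

**Lemma 2.4.** *Let $(\rho,\mathcal E)\in\mathscr P(\mathbb M_m,\mathbb M_n)$. Then the following statements hold.*

i. $\|J\|\le1$.

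ii. $\pm R\le\frac12(\rho\otimes\tau+1\otimes\sigma)$, *and the right-hand side has trace $m$.*

iii. $\|R\|_1\le\min(m,n)$.

iv. *The functions $\mu_\pm$ are non-decreasing in both arguments.*

Item i appears in Ref. [5], and item iii appears for $m=n$ in Ref. [6].

*Proof.* *Item i:* We have $J=(\mathcal E^*\otimes\mathrm{id})(F)$, and $\mathcal E^*$ is unital and completely positive.

*Item ii:* The operator $P_0=\frac12(\rho\otimes1+1\otimes\rho)$ commutes with $F$, and $\frac12\{\rho\otimes1,F\}=P_0F$. Hence $\pm P_0F\le P_0$. Now apply $\mathrm{id}\otimes\mathcal E$.

*Item iii:* Item ii gives $\|R\|_1\le m$, and item i gives $\|R\|_1\le\|\rho\otimes1\|_1=n$.

*Item iv:* Embedding the output in a larger algebra only adds zero eigenvalues. To enlarge the input, let $E$ be the projection onto the original input space, extend $\rho$ by zero, and use the channel $X\mapsto\mathcal E(EXE)+\mathrm{tr}((1-E)X)\sigma$. This replaces $R$ by $R\oplus0$. ∎

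## 3 An integral formula for the extended entropy function

In this section, we reduce inequalities for $S$ to inequalities between real numbers.

**Definition 3.1.** For $R$ self-adjoint and $P$ positive definite, let
$$D(R\|P)=\mathrm{tr}(R\log|R|)-\mathrm{tr}(R\log P).$$

**Theorem 3.2.** *Let $R$ be self-adjoint and $P$ positive definite, with $aP\le R\le bP$. There is a unique positive measure $\nu$ on $[a,b]$ such that*
$$\mathrm{tr}(xR+yP)_+=\int(xs+y)_+\,d\nu(s)\qquad\text{for all }x,y\in\mathbb R. \tag{1}$$
*It has total mass $\mathrm{tr}P$ and first moment $\mathrm{tr}R$, and*
$$D(R\|P)=\int s\log|s|\,d\nu(s). \tag{2}$$

**Remark 3.3.** For $R\ge0$, equation (2) is a restatement of Frenkel's formula [7]; see also Ref. [8]. The measure $\nu$ is closely related to Heinävaara's tracial joint spectral measure [9], from which Schmitt [10] rederived Frenkel's formula. We need the case of indefinite $R$, for which we give a direct proof.

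*Proof of Theorem 3.2.* The function $h(\gamma)=\mathrm{tr}(R-\gamma P)_+$ is convex. It vanishes for $\gamma\ge b$ and equals $\mathrm{tr}R-\gamma\,\mathrm{tr}P$ for $\gamma\le a$. Therefore $h(\gamma)=\int(s-\gamma)_+d\nu(s)$ for the unique measure $\nu=h''$, which has the stated support, mass, and first moment. Equation (1) follows from homogeneity and the identity $t_+-(-t)_+=t$.

On the closed upper half-plane, let $g(\zeta)=\zeta\log\zeta$, with $\arg\zeta\in[0,\pi]$ and $g(0)=0$. For $\mathrm{Im}\,z\ge0$, put
$$\phi(z)=\sum_{\zeta}g(\zeta),\qquad \phi_\nu(z)=\int g(z-s)\,d\nu(s),$$
where $\zeta$ runs over the eigenvalues of $zP-R$ with multiplicity. If $\mathrm{Im}\,z>0$, these eigenvalues lie in the open upper half-plane because $P>0$. Hence both functions are holomorphic for $\mathrm{Im}\,z>0$ and continuous up to the real axis. For real $\gamma$ we have
$$\mathrm{Im}\,\phi(\gamma)=-\pi h(\gamma)=\mathrm{Im}\,\phi_\nu(\gamma).$$
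By Schwarz reflection, $\phi-\phi_\nu$ extends to an entire function.

Now write $zP-R=z(P-R/z)$. As $|z|\to\infty$, uniformly in the half-plane,
$$\phi(z)=(z\,\mathrm{tr}P-\mathrm{tr}R)\log z+z\,\mathrm{tr}(P\log P)-\mathrm{tr}(R\log P)-\mathrm{tr}R+O(1/|z|),$$
$$\phi_\nu(z)=(z\,\mathrm{tr}P-\mathrm{tr}R)\log z-\mathrm{tr}R+O(1/|z|).$$
Liouville's theorem gives $\phi(z)-\phi_\nu(z)=z\,\mathrm{tr}(P\log P)-\mathrm{tr}(R\log P)$. Taking real parts at $z=0$ yields (2). ∎

**Corollary 3.4.** *Let $R$ be self-adjoint. Then the following statements hold.*

i. *If $P>0$ and $\pm R\le P$, then $-w\,\mathrm{tr}(P+R)\le D(R\|P)\le w\,\mathrm{tr}(P-R)$.*

ii. *If $P>0$ and $R\ge-P/w$, then $D(R\|P)\ge\mathrm{tr}(R-P)$.*

iii. *If $U$ is a self-adjoint unitary and $P=\frac12(R+URU)\ge0$, then $S(R)\le S(P)$.*

*Proof.* *Items i and ii:* Integrate items i and ii of Lemma A.1 against $\nu$.

*Item iii:* By continuity, we may add a small multiple of the identity to $R$ and assume $P>0$. Since $U$ commutes with $P$, we have $D(R\|P)=S(P)-S(R)$. Moreover, $U(R-\gamma P)U=(2-\gamma)P-R$. By (1) and uniqueness, $\nu$ is therefore invariant under $s\mapsto2-s$. Item iii of Lemma A.1 now shows that (2) is non-negative. ∎

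## 4 Subadditivity

We now determine the systems for which the conjecture of Ref. [1] is true.

**Theorem 4.1.** *Let $\mathcal A=\bigoplus_x\mathbb M_{m_x}$ and $\mathcal B$ be multi-matrix algebras. Then $I(\rho,\mathcal E)\ge0$ for all $(\rho,\mathcal E)\in\mathscr P(\mathcal A,\mathcal B)$ if and only if $\mathcal B=\mathbb C$ or $m_x\le2$ for all $x$.*

Before proving Theorem 4.1, we treat its two directions separately. Item i below is essentially the theorem of Fullwood and Yang [5]. Item ii extends the pure-state result of Ref. [1] from measurements to arbitrary channels.

**Proposition 4.2.** *We have $I(\rho,\mathcal E)\ge0$ in each of the following cases, for an arbitrary output algebra.*

i. *Every summand of $\mathcal A$ has size at most two.*

ii. *The state $\rho$ is pure.*

iii. *$\mathcal A=\mathbb M_3$ and $\rho$ is maximally mixed.*

*Proof.* We regard all algebras as algebras of block-diagonal matrices.

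*Item i:* Let $V$ equal $\mathrm{diag}(1,-1)$ on each summand of size two and $1$ on the others. Apply item iii of Corollary 3.4 with $U=V\otimes1$, so that $P=\sum_i\lambda_iE_{ii}\otimes\sigma_i$. By concavity of von Neumann entropy,
$$S(R)\le S(\rho)+\sum_i\lambda_iS(\sigma_i)\le S(\rho)+S(\sigma).$$

*Item ii:* Take instead $U=(2\rho-1)\otimes1$, so that $P=\rho\otimes\sigma$.

*Item iii:* By continuity, we may assume $\sigma>0$. Let $P=\rho\otimes\sigma$, so that $I=D(R\|P)$. Lemma 2.4 gives $R\ge-3P$. Since $3<1/w$, item ii of Corollary 3.4 applies. ∎

**Proposition 4.3.** *Let $\rho=\mathrm{diag}(p,1-p,0)$ with $\frac12<p<1$. Then there is a measurement $\mathcal E:\mathbb M_3\to\mathbb C^2$ such that $I(\rho,\mathcal E)<0$.*

*Proof.* Let $\rho_0=\mathrm{diag}(p,1-p)$ and fix $x$ with $2\sqrt{p(1-p)}<x<1$. Put
$$Q_0=\begin{pmatrix}1&x\\x&1\end{pmatrix},\qquad X_0=\tfrac12\{\rho_0,Q_0\}=\begin{pmatrix}p&x/2\\x/2&1-p\end{pmatrix}.$$
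Then $Q_0>0$, while $X_0$ has unit trace and negative determinant. So $X_0$ has eigenvalues $1+a$ and $-a$ with $a>0$. Let $v$ be a unit eigenvector for $-a$. Given $c>0$, choose $K$ so large that the first of the matrices
$$Q=\begin{pmatrix}Q_0&2c\rho_0^{-1}v\\2cv^\dagger\rho_0^{-1}&K\end{pmatrix},\qquad X=\tfrac12\{\rho,Q\}=\begin{pmatrix}X_0&cv\\cv^\dagger&0\end{pmatrix}$$
is positive. The eigenvalues of $X$ are $1+a$, $b$, and $-(a+b)$, where $b>0$ solves $b(a+b)=c^2$. Thus
$$S(X)=\eta(1+a)+(a+b)\log(a+b)-b\log b\ \ge\ \eta(1+a)+a\log(a+b),$$
which tends to infinity with $c$. Fix $c$ and $K$ such that $S(X)>S(\rho)$.

For small $\varepsilon>0$, let $\mathcal E$ be the measurement with POVM elements $\varepsilon Q$ and $1-\varepsilon Q$. Then $R=\varepsilon X\oplus(\rho-\varepsilon X)$ and $\sigma=(\varepsilon,1-\varepsilon)$. The matrices $X$ and $\rho$ have the same diagonal, and $\rho$ has simple spectrum. First-order perturbation theory therefore shows that the eigenvalues of $\rho-\varepsilon X$ are $(1-\varepsilon)\lambda_i+O(\varepsilon^2)$. It follows that
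$$S(R)=\varepsilon S(X)+\eta(\varepsilon)+(1-\varepsilon)S(\rho)+\eta(1-\varepsilon)+O\big(\varepsilon^2\log(1/\varepsilon)\big).$$
Hence $I(\rho,\mathcal E)=\varepsilon\big(S(\rho)-S(X)\big)+O(\varepsilon^2\log(1/\varepsilon))$, which is negative for small $\varepsilon$. ∎

*Proof of Theorem 4.1.* If $\mathcal B=\mathbb C$, then $R=\rho$ and $I=0$. If all $m_x\le2$, apply Proposition 4.2. Otherwise, $\mathcal A$ has a summand of size at least three, and $\mathcal B$ contains two orthogonal rank-one projections. The process of Proposition 4.3 then embeds in $\mathscr P(\mathcal A,\mathcal B)$ as in the proof of item iv of Lemma 2.4, with the same value of $I$. ∎

Since $I$ is continuous, the violations persist on a non-empty open set of processes. In particular, they occur for faithful states. In higher dimensions there is a counterexample in closed form.

**Example 4.4 (The Werner–Holevo channel).** Let $\rho=1/m$, and let $\mathcal E(X)=(\mathrm{tr}(X)1-X^T)/(m-1)$ be the channel of Ref. [11]. Then $J=(1-m\Omega)/(m-1)$, where $\Omega$ is the maximally entangled projection. So $R=J/m$ has the simple eigenvalue $-1/m$, and its other $m^2-1$ eigenvalues equal $1/(m(m-1))$. Therefore
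$$I(\rho,\mathcal E)=\log m-\frac{m+1}{m}\log(m-1).$$
For $m=5$ this equals $\frac15\log\frac{3125}{4096}<0$. It is negative for all $m\ge5$, because $(1+\frac1{m-1})^m$ is decreasing and is already smaller than $4$ at $m=5$.

**Remark 4.5 (Other states over time).** A state over time function is *classically reducible* if it returns $(\rho\otimes1)J$ whenever the two factors commute [1]. All such functions, including that of Leifer and Spekkens [12], agree when $\rho$ is maximally mixed. Hence Example 4.4 and Propositions 6.1 and 6.2 below apply to every one of them.

## 5 Bounds on the dynamical mutual information

In this section, we show that each of the two dimensions bounds $I$ independently of the other.

**Theorem 5.1.** *Let $(\rho,\mathcal E)\in\mathscr P(\mathbb M_m,\mathbb M_n)$. Then the following statements hold.*

i. $S(\rho)-\log2-w(m+1)\le I(\rho,\mathcal E)\le S(\rho)+\log\frac{m+1}2+w(m-1)$.

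ii. *If $\rho$ is maximally mixed, then $\log m-w(m+1)\le I(\rho,\mathcal E)\le\log m+w(m-1)$.*

iii. $|I(\rho,\mathcal E)-S(\sigma)|\le n$.

*Proof.* By continuity, we may assume $\rho>0$ and $\sigma>0$. For every $P>0$,
$$I(\rho,\mathcal E)=S(\rho)+S(\sigma)+\mathrm{tr}(R\log P)+D(R\|P). \tag{3}$$

*Item i:* Let $P=\frac12(\rho\otimes\tau+1\otimes\sigma)$. Lemma 2.4 and Corollary 3.4 give
$$-w(m+1)\le D(R\|P)\le w(m-1).$$
The operator $P$ is block-diagonal with blocks $P_i=\frac12(\lambda_i\tau+\sigma)$, so $\mathrm{tr}(R\log P)=\sum_i\lambda_i\mathrm{tr}(\sigma_i\log P_i)$. We have $\sigma/2\le P_i\le(\tau+\sigma)/2$. Operator monotonicity of the logarithm and Klein's inequality then yield
$$-S(\sigma)-\log2\ \le\ \mathrm{tr}(R\log P)\ \le\ \mathrm{tr}\Big(\sigma\log\frac{\tau+\sigma}2\Big)\ \le\ -S(\sigma)+\log\frac{m+1}2 .$$
The claim follows from (3).

*Item ii:* In this case the same $P$ equals $1\otimes\sigma$, so $\mathrm{tr}(R\log P)=-S(\sigma)$.

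*Item iii:* Let $P=\rho\otimes1$, so that $I-S(\sigma)=D(R\|P)$. For $\gamma>0$,
$$0\le\Big(\sqrt\gamma\mp\frac J{2\sqrt\gamma}\Big)P\Big(\sqrt\gamma\mp\frac J{2\sqrt\gamma}\Big)=\gamma P\mp R+\frac{JPJ}{4\gamma}.$$
Since $\mathrm{tr}(JPJ)\le n$, equation (1) gives $\int(\pm s-\gamma)_+d\nu(s)\le n/(4\gamma)$. Applying item iv of Lemma A.1 to $\pm s$, we obtain
$$\pm D(R\|P)\le\frac ne+\frac n4+\int_1^\infty\frac{n}{4\gamma^2}\,d\gamma<n. \qquad ∎$$

## 6 Examples

We now exhibit processes for which $I$ is large, of either sign.

Fix a sign. Let $W_k$ be the symmetric ($+$) or antisymmetric ($-$) subspace of $(\mathbb C^r)^{\otimes k}$, with projection $\Pi_k$ and dimension $d_k$. In the antisymmetric case we assume $k\le r$. For $j<k$, consider the ***cloning channel***
$$\mathcal C(X)=\frac{d_j}{d_k}\,\Pi_k(X\otimes1)\Pi_k$$
from $W_j$ to $W_k$, and the partial trace $\mathcal T=\frac{d_k}{d_j}\mathcal C^*$ from $W_k$ to $W_j$. In the symmetric case, $\mathcal C$ is Werner's optimal cloner [13]. By Schur's lemma, both maps are channels that send the maximally mixed state to the maximally mixed state.

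Let $M$ be the compression to $W_j\otimes W_k$ of the operator exchanging the $j$ factors of $W_j$ with the first $j$ factors of $W_k$. With maximally mixed input, both channels have state over time $M/d_k$, up to the order of the tensor factors. Their common mutual information is therefore
$$I^\pm_{j,k}(r)=\log d_j-\frac{S(M)}{d_k}. \tag{4}$$

**Proposition 6.1 (Cloning channels).** *The following statements hold.*

i. $I^\pm_{1,k}(r)=\log r\pm\dfrac{r\mp1}{k+1}\log k$.

ii. *For every odd $j$, there is a $c_j>0$ such that $I^\pm_{j,j+1}(r)/d_j\to\pm c_j$ as $r\to\infty$.*

*Proof.* *Item i:* Here $M=\frac1k\sum_{i=1}^kF_{0i}$ on $\mathbb C^r\otimes W_k$, where $F_{0i}$ exchanges factors $0$ and $i$. On this space, $(k+1)\Pi_{k+1}=1\pm\sum_iF_{0i}$. So $M$ has eigenvalue $\pm1$ with multiplicity $d_{k+1}=d_k(r\pm k)/(k+1)$. Its remaining eigenvalue is $\mp1/k$, with multiplicity $d_k\,k(r\mp1)/(k+1)$. Substituting into (4) gives the formula.

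*Item ii:* The operator $M$ preserves the multiset of indices of a basis tensor. The sectors with $2j+1$ distinct indices account for a fraction $1-O(1/r)$ of the dimension $d_jd_{j+1}$. Since $\|M\|\le1$, the other sectors contribute $O(d_jd_{j+1}/r)$ to $S(M)$.

Fix a set of $2j+1$ distinct indices. For a $j$-element subset $Y$, let $e_Y$ be the normalized sum of the basis tensors given by those orderings whose first $j$ entries form $Y$. In the antisymmetric case, each term is multiplied by the sign of its ordering. The $e_Y$ are an orthonormal basis of the sector.

The exchange is a product of $j$ transpositions. It replaces $Y$ by a disjoint subset $Z$, and each of the $j+1$ possible $Z$ arises equally often. Hence $M$ acts on the sector as $(\pm1)^jA/(j+1)$, where $A$ is the adjacency matrix of the Kneser graph on the $j$-subsets of a $(2j+1)$-set. As $\mathrm{tr}A=0$, equation (4) gives
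$$\lim_{r\to\infty}\frac{I^\pm_{j,j+1}(r)}{d_j}=-\frac{(\pm1)^jS(A)}{(j+1)\binom{2j+1}j}.$$

It remains to show that $S(A)<0$ for odd $j$. The eigenvalues of $A$ are $(-1)^l(j+1-l)$ for $0\le l\le j$, with multiplicities $\binom{2j+1}l-\binom{2j+1}{l-1}$ [14, Section 9.4]. Thus
$$\begin{aligned}\mathrm{tr}\sin(uA)&=\sum_{l=0}^j(-1)^l\binom{2j+1}l\big(\sin((j+1-l)u)+\sin((j-l)u)\big)\\&=(-1)^j2^{2j+1}\cos(u/2)\sin^{2j+1}(u/2).\end{aligned}$$
Item v of Lemma A.1 and an integration by parts now give
$$S(A)=(-1)^j\frac{2^{2j+2}}{j+1}\int_0^\infty\frac{\sin^{2j+2}(u/2)}{u^3}\,du,$$
which is negative for odd $j$. ∎

For instance, $I^+_{1,4}(9)=\log9+\frac85\log4>2\log9$, because $4^8>9^5$. This already violates the upper bound proposed in Ref. [1].

The cloning channels have unequal input and output dimensions. For equal dimensions $d=2^r$, let $\gamma_0,\dots,\gamma_{2r}\in\mathbb M_d$ be pairwise anticommuting self-adjoint unitaries. Given $a>0$, put $\ell=2r+a$ and define the ***Clifford channel***
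$$\mathcal E_a(X)=\frac1\ell\Big(a\gamma_0X\gamma_0+\sum_{i=1}^{2r}\gamma_iX\gamma_i\Big).$$

**Proposition 6.2 (Clifford channels).** *Let $\beta=1+3^{-2}-5^{-2}-7^{-2}+9^{-2}+\cdots>0$. As $r\to\infty$,*
$$I(1/d,\mathcal E_5)\ \sim\ -I(1/d,\mathcal E_1)\ \sim\ \frac{4\sqrt2\,\beta}{\pi^{3/2}}\,\frac{d}{r^{3/2}} .$$

*Proof.* Set $a_0=a$ and $a_i=1$ for $i\ge1$. The operators $G_i=\gamma_i\otimes\gamma_i$ are involutions that commute with each other and with $F$. We have $\ell J=GF$ with $G=\sum_ia_iG_i$, so that $\sin(u\ell J)=F\sin(uG)$.

Expand $e^{iuG}=\prod_k(\cos a_ku+iG_k\sin a_ku)$. The operator $\sin(uG)$ collects the terms indexed by subsets $Y$ of odd size, and each carries the sign $(-1)^{(|Y|-1)/2}$. This sign is cancelled by
$$\mathrm{tr}\Big(F\prod_{k\in Y}G_k\Big)=\mathrm{tr}\Big[\Big(\prod_{k\in Y}\gamma_k\Big)^2\Big]=(-1)^{(|Y|-1)/2}d .$$
Therefore
$$\mathrm{tr}\sin(u\ell J)=\frac d2\big(\Theta(u)-\Theta(-u)\big),\qquad \Theta(u)=(\cos au+\sin au)(1+\sin2u)^r .$$
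The channel is unital, $R=J/d$, and $\mathrm{tr}(\ell J)=\ell d$. By item v of Lemma A.1,
$$I(1/d,\mathcal E_a)=\log\frac d\ell-\frac1\ell\int_0^\infty\frac{\frac12(\Theta(u)-\Theta(-u))-\ell\sin u}{u^2}\,du. \tag{5}$$

The numerator is odd and has vanishing derivative at $0$. On $[0,\pi/12]$ its third derivative is $O(r^3(3/2)^r)$, so this interval contributes $O(r^3(3/2)^r)$ to the integral. On $[\pi/12,\infty)$, the term $\ell\sin u$ contributes $O(r)$. What remains is
$$2^r\int_{|u|>\pi/12}\frac{\cos au+\sin au}{2u|u|}\cos^{2r}\Big(u-\frac\pi4\Big)\,du .$$
The $\pi$-periodic function $\sqrt{r/\pi}\,\cos^{2r}(u-\pi/4)$ concentrates to unit masses at the points $k\pi/4$, where $k\in\mathbb Z$ and $k\equiv1\pmod4$. At these points, $\cos u+\sin u=(-1)^{(k-1)/4}\sqrt2$, and $\cos5u+\sin5u$ has the opposite value. By dominated convergence over the periods, the integral in (5) is asymptotic to
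$$\pm\,2^r\sqrt{\frac\pi r}\;\frac{8\sqrt2\,\beta}{\pi^2},$$
with the plus sign for $a=1$ and the minus sign for $a=5$. Dividing by $-\ell\sim-2r$ completes the proof. ∎

**Example 6.3 (A qubit at two times).** The preprint version of Ref. [4] conjectures that $I\le\log2$ when $m=n=2$. This also fails, within a family of dephasing processes that is studied in Ref. [6] as well. Let $\rho=\frac18\left(\begin{smallmatrix}4&3\\3&4\end{smallmatrix}\right)$, and let $\mathcal E$ delete the off-diagonal entries. Then $\rho$ has eigenvalues $\frac78,\frac18$, the output is maximally mixed, and $R$ has eigenvalues $\frac9{16},\frac9{16},-\frac1{16},-\frac1{16}$. Hence $I=\frac18\log(9^9/7^7)$, which exceeds $\log2$ since $9^9>2^8\cdot7^7$.

## 7 Growth with the dimension

We can now describe the extreme values of the dynamical mutual information.

**Theorem 7.1.** *Let $d=\min(m,n)$ and $N=\max(m,n)$. There are absolute constants $c,C>0$ such that the following statements hold for both signs and all sufficiently large $d$.*

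i. $c\,d/(\log d)^{3/2}\le\mu_\pm(m,n)\le d+\log d$.

ii. *For every $\varepsilon>0$, there is a $c(\varepsilon)>0$ such that $\mu_\pm(m,n)\ge c(\varepsilon)\,d$ whenever $N\ge d^{1+\varepsilon}$ and $d$ is large in terms of $\varepsilon$.*

iii. *If $d\to\infty$ and $\log N/\log d\to1$, then $\mu_\pm(m,n)/d\to0$. Moreover,*
$$\mu_\pm(d,d)\le C\,\frac{d\,(\log\log d)^2}{\log d}.$$

iv. *As $m\to\infty$,*
$$\frac{\log4}5\,m-O(\log m)\ \le\ \sup_n\mu_\pm(m,n)\ \le\ w\,m+O(\log m),$$
*where $\frac15\log4=0.27725\ldots$ and $w=0.27846\ldots$.*

*Proof.* *Item i:* The upper bound follows from item i of Theorem 5.1 if $d=m$, and from item iii of that theorem if $d=n$. For the lower bound, choose $r$ with $2^r\le d<2^{r+1}$, and use Proposition 6.2 and the monotonicity of $\mu_\pm$.

*Item ii:* Fix a sign and an odd $j>1/\varepsilon$. Let $r$ be the largest integer with $d_j\le d$. As $d\to\infty$, we have $d_j/d\to1$ and $d_{j+1}=O(d^{1+1/j})$, so eventually $d_{j+1}\le N$. Now apply item ii of Proposition 6.1 and monotonicity, using $\mathcal C$ if $m\le n$ and $\mathcal T$ otherwise.

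*Item iii:* Proposition A.4 states that for $2\le L\le\sqrt d$,
$$\mu_\pm(m,n)\le C\Big(\frac dL+\log N\Big)+\Big(\frac{LN}d\Big)^{CL\log L}.$$
If $N=d^{1+o(1)}$, this gives $\limsup\mu_\pm/d\le C/L$ for every fixed $L$, so the limit is zero. If $N=d$, take $L=c'\log d/(\log\log d)^2$ with $c'$ small enough that the last term is at most $\sqrt d$.

*Item iv:* Combine item i of Theorem 5.1 with item i of Proposition 6.1 for $k=4$ and $r=m$. ∎

**Remark 7.2.** The two constants in item iv are close for a simple reason. We have $w=\max_{k>0}\frac{\log k}{k+1}$, attained at $k=1/w\approx3.59$. The cloning channels realize the same expression at integer values of $k$.

## 8 Concluding remarks

In this work, we showed that the entropy of states over time is subadditive for all channels into a non-trivial output exactly when the input is built from classical systems and qubits as direct summands. We also found that the dynamical mutual information ranges on the scale of the dimension rather than its logarithm. In particular, the quantity $\max_\rho I(\rho,\mathcal E)$, proposed in Refs. [1, 4] as a channel capacity, can be exponentially larger than $2\log d$. It therefore cannot agree in general with the usual classical or quantum capacities, even with entanglement assistance.

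Three finer questions are left open. For equal dimensions, we have not determined the power of $\log d$ by which $\mu_\pm(d,d)$ falls short of $d$; our bounds place it between $1$ and $3/2$. We have not closed the gap of less than half a percent in item iv of Theorem 7.1. Finally, for a maximally mixed input, subadditivity holds when $m\le3$ and fails when $m\ge5$, while $m=4$ is undecided.

## A Some technical results

**Lemma A.1.** *Let $f(s)=s\log|s|$. Then the following statements hold.*

i. $-w(1+s)\le f(s)\le w(1-s)$ *for $|s|\le1$.*

ii. $f(s)\ge s-1$ *for $s\ge-1/w$.*

iii. $f(s)+f(2-s)\ge0$ *for all real $s$.*

iv. $f(s)\le\frac1e+(s-1)_++\int_1^\infty(s-\gamma)_+\frac{d\gamma}\gamma$ *for all real $s$.*

v. *For all real $x$,*
$$\eta(x)=\int_0^\infty\frac{\sin ux-x\sin u}{u^2}\,du=\int_0^\infty\Big(\arctan\frac xt-x\arctan\frac1t\Big)dt .$$

*Proof.* *Item i:* The upper bound is clear for $s\ge0$. For $s=-u<0$, the function $-u\log u-wu$ has maximum $e^{-1-w}=w$. The lower bound follows because $f$ is odd.

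*Item ii:* For $s\ge0$, this follows from convexity. For $s=-u$, the convex function $u\log u-u-1$ equals $-1$ at $u=0$ and vanishes at $u=1/w$.

*Item iii:* By symmetry, let $s=1+u$ with $u\ge0$. For $u\le1$, use convexity. For $u>1$, the sum is $f(u+1)-f(u-1)$. This is positive because $f$ is non-positive on $[0,1]$ and increasing on $[1,\infty)$.

*Item iv:* For $s\le1$, we have $f(s)\le1/e$. For $s\ge1$, the last two terms add up to $f(s)$.

*Item v:* All three expressions are odd in $x$. For $x>0$, after substituting $t=1/u$ in the second integral, both are Frullani integrals $x\int_0^\infty(g(xu)-g(u))\,du/u=-x\log x$. Here $g(u)=\sin(u)/u$ or $g(u)=\arctan(u)/u$. ∎

The next lemma shows that odd moments of certain operators on $\mathbb C^N\otimes\mathbb C^N$ are of order $N$ rather than $N^2$. For $Z\in\mathbb M_N\otimes\mathbb M_N$, define a Haagerup-type norm by
$$\|Z\|_\#=\inf\Big\{\Big\|\sum_bX_b^\dagger X_b\Big\|^{1/2}\Big\|\sum_bY_b^\dagger Y_b\Big\|^{1/2}\ \Big|\ Z=\sum_bX_b\otimes Y_b\Big\}.$$

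**Lemma A.2.** *The function $\|\cdot\|_\#$ is subadditive, submultiplicative, and invariant under $Z\mapsto FZF$. For odd $k$, we have $|\mathrm{tr}(X^k)|\le N\|XF\|_\#^k$.*

*Proof.* For subadditivity, rescale each of two decompositions so that its two factors are equal, and concatenate them. For submultiplicativity, multiply decompositions and use
$$\sum_{b,c}(X_bX_c')^\dagger X_bX_c'\le\Big\|\sum_bX_b^\dagger X_b\Big\|\sum_cX_c'^\dagger X_c' .$$
Invariance is clear. By Cauchy–Schwarz, $|\mathrm{tr}(ZF)|=|\sum_b\mathrm{tr}(X_bY_b)|\le N\|Z\|_\#$. Finally, if $Z=XF$ and $k$ is odd, then $X^k=Z(FZF)Z\cdots(FZF)Z\cdot F$, with $k$ factors equal to $Z$ or $FZF$. ∎

**Lemma A.3.** *For $L\ge2$, there is an odd polynomial $q$ of degree $k=O(L\log L)$, with coefficients at most $3^{k+1}$ in modulus, such that $|q(x)-\arctan(Lx)|\le x^2$ on $[-1,1]$.*

*Proof.* Choose an odd $l=O(L\log L)$ such that $s=\sinh(l\,\mathrm{arsinh}(1/L))\ge l$. The Chebyshev polynomial $T_l$ satisfies $T_l(\pm i/L)^2=-s^2$. Therefore
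$$q(x)=\int_0^x\frac{L\,(1+T_l(y)^2/s^2)}{1+L^2y^2}\,dy$$
is an odd polynomial of degree $k=2l-1$. On $[-1,1]$ we have $|T_l(y)|\le l|y|$. So the integrand differs from $L/(1+L^2y^2)$ by at most $Ly^2/(1+L^2y^2)\le|y|/2$, which proves the approximation.

In particular, $|q|\le3$ on $[-1,1]$. Bernstein's growth inequality for polynomials then gives $|q|\le3(1+\sqrt2)^k$ on the unit circle, and Cauchy's estimate bounds the coefficients. ∎

**Proposition A.4.** *Let $d=\min(m,n)$, $N=\max(m,n)$, and $\kappa=N/d$. There is an absolute constant $C$ such that, for $2\le L\le\sqrt d$ and all $(\rho,\mathcal E)\in\mathscr P(\mathbb M_m,\mathbb M_n)$,*
$$|I(\rho,\mathcal E)|\le C\Big(\frac dL+\log N\Big)+(\kappa L)^{CL\log L}.$$

*Proof.* Since $S(\rho)+S(\sigma)\le2\log N$, it suffices to bound $|S(R)|$. Put
$$\Phi_t(X)=\mathrm{tr}\arctan(X/t),\qquad t_0=\frac1{LN},\qquad t_1=\frac{L^2}d\le1 .$$
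By item v of Lemma A.1,
$$|S(R)|\le\int_0^{t_1}|\Phi_t(R)|\,dt+\int_{t_1}^\infty\Big|\Phi_t(R)-\frac1t\Big|\,dt+O(\log d).$$
As $|\Phi_t(R)|\le\pi dN/2$, the range $t\le t_0$ contributes $O(d/L)$.

*Step 1: the range $t\ge t_1$.* Let $\theta=\sqrt{t/d}$, and let $E$ be the spectral projection of $\rho$ for $(\theta,\infty)$. Its rank is at most $1/\theta$. Let $R'$ and $R''$ be the compressions of $R$ by $E\otimes1$ and $(1-E)\otimes1$. Lemma 2.4, applied to the restriction of $\mathcal E$ to the range of $E$, gives $\|R'\|_1\le1/\theta$. We also have $\|R''\|\le\theta$, because $\|J\|\le1$.

With $U=(2E-1)\otimes1$, set $R(s)=\frac{1+s}2R-\frac{1-s}2URU$ for $0\le s\le1$. Then $R(1)=R$ and $\|R(s)\|_1\le d$. Moreover, $R(0)$ anticommutes with $U$, so $\Phi_t(R(0))=0$. The derivative of $R(s)$ is $R'+R''$, which has unit trace. Hence
$$\frac d{ds}\Phi_t(R(s))=\frac1t-\frac1t\,\mathrm{tr}\big((R'+R'')Y_s\big),\qquad Y_s=\frac{R(s)^2}{t^2+R(s)^2}.$$
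Since $\|Y_s\|\le1$ and $\|Y_s\|_1\le d/(2t)$, we obtain
$$\Big|\Phi_t(R)-\frac1t\Big|\le\frac1t\Big(\frac1\theta+\frac{\theta d}{2t}\Big)=\frac32\sqrt d\;t^{-3/2}.$$
The integral of this over $t\ge t_1$ is $3d/L$.

*Step 2: a first compression.* From now on, $t_0\le t\le t_1$. By Cauchy interlacing, compressing to a subspace of codimension $c$ changes $\Phi_t$ by at most $\pi c/2$.

Let $H=\kappa^2L^3$. Let $\Pi$ be the tensor product of the spectral projection of $\rho$ for $[0,H/d]$ and that of $\tau$ for $[0,H]$. Its codimension is at most $nd/H+m^2/H\le2N^2/H$. So replacing $R$ by $\Pi R\Pi$ changes the integral over $[t_0,t_1]$ by at most $\pi t_1N^2/H=\pi d/L$.

Embed both spaces in $\mathbb C^N$, extending all operators by zero. Then $\Pi J\Pi=\sum_a(K_a^\dagger\otimes K_a)F$, where the $K_a$ are the compressed Kraus operators of $\mathcal E$. They satisfy $\sum_aK_a^\dagger K_a\le1$ and $\sum_aK_aK_a^\dagger\le H$. The compression of $\rho$ has norm at most $H/d$. By Lemma A.2,
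$$\|\Pi R\Pi F\|_\#\le H^{3/2}/d. \tag{6}$$

*Step 3: a second compression.* We claim that there is an operator $P\ge0$ on the range of $\Pi$, with $\mathrm{tr}P\le2d$, such that each spectral projection $Q$ of $P$ satisfies
$$\|QRQ\|\le\|QP\|,\qquad \|QRQ\|_2\le\|QP\|_2,\qquad \|Q\|_\#\le2H. \tag{7}$$

If $d=n$, take $P=\Pi(\rho\otimes1)$. Then $Q$ is a tensor product of projections and $QRQ=\frac12\{QP,QJQ\}$, so (7) holds.

If $d=m$, obtain $\hat\rho$ from $\rho$ by rounding each eigenvalue up to a multiple of $1/d$, so that $\mathrm{tr}\hat\rho\le2$. Take $P=\frac12\Pi(\hat\rho\otimes\tau+1\otimes\sigma)\Pi$. Lemma 2.4 gives $\pm QRQ\le QP$. This implies the first inequality in (7), and the second follows from $\mathrm{tr}\big((QP-QRQ)(QP+QRQ)\big)\ge0$. On the range of $\Pi$, the operator $\hat\rho\otimes1$ has at most $H+2\le2H$ distinct eigenvalues, and $P$ is block-diagonal with respect to them. Thus $Q$ is a sum of at most $2H$ tensor products of projections, which proves the claim.

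Let $Q_t$ be the spectral projection of $P$ for $[0,Lt]$, and put $X_t=Q_tRQ_t/(Lt)$. Then $\|X_t\|\le1$. An eigenvalue $p$ of $P$ is removed by $Q_t$ exactly when $t<p/L$. Hence replacing $\Pi R\Pi$ by $Q_tRQ_t$ changes the integral by at most $\frac\pi2\mathrm{tr}P/L\le\pi d/L$. By (7), we also have
$$\int_0^\infty\mathrm{tr}(X_t^2)\,dt\le\sum_{p>0}\int_{p/L}^\infty\frac{p^2}{L^2t^2}\,dt=\frac{\mathrm{tr}P}L\le\frac{2d}L. \tag{8}$$

*Step 4: odd moments.* Since $Lt\ge1/N$, equations (6) and (7) give
$$\|X_tF\|_\#\le(2H)^2\,\kappa H^{3/2}\le4H^4 .$$
Let $q$ be the polynomial of Lemma A.3. Applying Lemma A.2 to each of its monomials, we find
$$|\Phi_t(Q_tRQ_t)|=|\mathrm{tr}\arctan(LX_t)|\le\mathrm{tr}(X_t^2)+|\mathrm{tr}\,q(X_t)|\le\mathrm{tr}(X_t^2)+NH^{O(L\log L)} .$$
By (8), the integral of the right-hand side over $[t_0,t_1]$ is at most
$$\frac{2d}L+\kappa L^2H^{O(L\log L)}\le\frac{2d}L+(\kappa L)^{O(L\log L)} .$$
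Adding the contributions of all the steps proves the proposition. ∎
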